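\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\PT}{PT}

\title[Rank one DT theory from rank $r$]{Non-vanishing of higher rank DT invariants, and rank one DT theory from rank $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

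\begin{abstract}
Fix a polarized Calabi-Yau 3-fold, a positive rank and a first Chern class. We prove that infinitely many of the corresponding Donaldson-Thomas invariants are non-zero. We also prove that their generating series determines the rank one invariants, and hence the Gromov-Witten invariants. This is a converse to the theorem of Feyzbakhsh-Thomas, and it shows that the DT theories of all positive ranks are equivalent. Both results come from a wall-crossing formula near a sharp higher rank Castelnuovo bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Higher rank DT invariants on Calabi-Yau 3-folds}
Let $X$ be a smooth complex projective 3-fold with $K_X\cong\oO_X$ and $H^1(\oO_X)=0$, and let $H$ be an ample divisor. For
\begin{align}\label{class}
v=(r,D,-\beta,-n)\in H^0(X,\QQ)\oplus H^2(X,\QQ)\oplus H^4(X,\QQ)\oplus H^6(X,\QQ),
\end{align}
the Donaldson-Thomas invariant $\DT(v)\in\QQ$ is a virtual count of $H$-Gieseker semistable sheaves with Chern character $v$. It was defined by Thomas~\cite{Tho} in the absence of strictly semistable sheaves, and by Joyce-Song~\cite{JS} in general. Let $N^1$ be $H^2(X,\ZZ)$ modulo torsion. For $r\ge1$ and $D\in N^1$ we set
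\[
\DT_{r,D}(q,t)=\sum_{\beta,n}\DT(r,D,-\beta,-n)q^nt^\beta .
\]
The series $\DT_{1,0}$ counts curves. It determines the Gromov-Witten (GW) invariants by the MNOP conjecture~\cite{MNOP}, which is a theorem of Pardon~\cite{Par}. Curve classes are taken modulo torsion throughout.

Two general results on higher rank are our starting point. When $\gcd(r,DH^2)=1$, Toda~\cite{Tod20} defined a higher rank stable pair series $\PT_{r,D}$, proved that its $t$-coefficients are rational functions, and showed that
\begin{align}\label{toda}
\DT_{r,D}=M((-1)^rq)^{r\cdot e(X)}\cdot\PT_{r,D},\qquad M(q)=\prod_{k\ge1}(1-q^k)^{-k}.
\end{align}
Feyzbakhsh-Thomas~\cite{FT0,FT1} then proved that every $\DT(v)$ is a universal polynomial in rank one invariants. They assumed the conjectural inequality of~\cite{BMT}, and this assumption has been removed by Li-Liu-Perry-Zhao~\cite{LLPZ} and Rekuski~\cite{Rek}.

These results leave open how much the higher rank theory sees. They do not even exclude that $\PT_{r,D}$ vanishes identically. In this article we show that each series $\DT_{r,D}$ contains the whole theory.

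\subsection{The non-vanishing theorem}
Our first result is an analogue of Donaldson's non-vanishing theorem for algebraic surfaces~\cite{Don}. It needs no coprimality and no assumption on the Picard number.

\begin{thm}\label{A}
There is a positive integer $\delta$, depending only on $(X,H)$, such that the following hold for every $r\ge1$ and $D\in N^1$.
\begin{enumerate}
\item There is a constant $C$ such that $\DT(r,D,-\beta,-n)\neq0$ implies
\[
n\ge-\frac{(\beta H)^2}{2\delta}-C(1+|\beta H|).
\]
\item There is an infinite sequence of classes with $\DT(r,D,-\beta,-n)\ne0$ along which $\beta H\to\infty$ and $n=-(\beta H)^2/2\delta+O(\beta H)$.
\end{enumerate}
\end{thm}

The integer $\delta$ is the least degree of a class of two dimensional sheaves with non-zero DT invariant. In the coprime case, (\ref{toda}) gives the same statements for Toda's PT invariants.

\subsection{Rank one theory from rank $r$}
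We say that $(X,H)$ and $(X',H')$ have \emph{the same numerical data} if their lattices $N^1$ are identified so that the cubic forms, the linear forms $c_2$ and the polarizations agree. This identifies the classes (\ref{class}) on the two 3-folds. The following is our main result.

\begin{thm}\label{B}
Suppose that $(X,H)$ and $(X',H')$ have the same numerical data. Suppose that for one pair $(r,D)$ with $r\ge1$, the coefficients of $t^\beta$ in $\DT^X_{r,D}$ and $\DT^{X'}_{r,D}$ agree for all but finitely many $\beta$. Then
\[
\DT^X_{1,0}(q,t)=\DT^{X'}_{1,0}(q,t).
\]
In particular $e(X)=e(X')$, and the GW invariants of $X$ and $X'$ agree in all genera. If $\gcd(r,DH^2)=1$, the same hypothesis on $\PT_{r,D}$ implies $\PT^X_{1,0}=\PT^{X'}_{1,0}$.
\end{thm}

Together with~\cite{FT1,LLPZ,Rek}, this shows that any one of the series $\DT_{r,D}$ determines the DT invariants of all ranks.

The exponent $r\cdot e(X)$ in (\ref{toda}), and the factorization formulas for framed invariants of toric 3-folds~\cite{FMR}, might suggest a formula for $\DT_{r,D}$ as a finite sum of products of shifted rank one series. No such formula exists.

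\begin{thm}\label{C}
Suppose that $r$ does not divide $DH^2$. Then $\DT_{r,D}$ is transcendental over the field generated by $\QQ((q^{1/6}))$, the monomials $t^\beta$, and all the series obtained from $\DT_{1,0}$ by substitutions
\[
q\mapsto\pm q,\qquad t^\beta\mapsto(-1)^{L'\beta}q^{L\beta}t^\beta\qquad(L,L'\in N^1).
\]
\end{thm}

\subsection{Wall-crossing formula near the Castelnuovo bound}
A class close to the bound of Theorem~\ref{A} breaks up under wall-crossing in a simple way. One piece is a two dimensional sheaf $F(-kH)$ of degree $\delta$, with $k\gg0$. The other pieces have positive rank and bounded $\ch_2$. Theorem~\ref{chains} gives an explicit formula for the invariant in terms of these pieces.

The formula says that $\DT_{r,D}$ has a $q$-adic asymptotic expansion as $k\to\infty$, which we call its tail. Taking tails is a derivation. The leading term in $k$ of a tail involves only the splittings with the largest number of pieces. So by taking leading terms repeatedly, we reach a sum of products of $r$ rank one series. This sum can be infinite, and its terms have signs. A second limit, in which the number of repetitions goes to infinity, isolates one factor. This rules out cancellation and recovers $\DT_{1,0}$.

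\subsection{Related works}
We use tilt stability~\cite{BMT,BMS}, the inequality of the recent preprint~\cite{LLPZ}, and the wall-crossing formula of~\cite{JS,KS}. The last was adapted to tilt stability in~\cite{FT0}, using the Behrend function identities for complexes in~\cite{Tod20}. The idea of controlling the ranks of destabilizing objects by the length of a wall is taken from~\cite{FT0,FT1}. Lemma~\ref{delta} follows the computations of~\cite{Tod13,FTS}.

For rank one and Picard number one, Castelnuovo bounds for curve counts were proved in~\cite{LR,AFKPS,Liu,LLPZ}. Formulas for stable pair invariants near the bound in terms of two dimensional sheaves were given in~\cite{AFKPS,AFKPS2}, under the conjecture of~\cite{BMT}. They are the model for Theorem~\ref{chains}. The geometry behind them goes back to Hartshorne's reduction step on $\mathbb{P}^3$~\cite{Har}, which Schmidt~\cite{Sch} studied through tilt stability. Feyzbakhsh~\cite{Fey} gave an explicit formula for rank two invariants in terms of lower ranks, in Picard number one. Our tails are modelled on the stability of $q$-series in the sense of Garoufalidis-L\^e~\cite{GL}.

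\section{Wall-crossing in tilt stability}

\subsection{Numerical classes}
Put $h=H^3$, and let $N_1$ be $H^4(X,\ZZ)$ modulo torsion. Let $\tau$ be the order of the torsion subgroup of $H^2(X,\ZZ)=\mathrm{Pic}(X)$. Let $\Gamma\subset H^{2*}(X,\QQ)$ be the lattice generated by $N_1$, $H^6(X,\ZZ)$ and the classes $e^L$ with $L\in N^1$. It contains all Chern characters and depends only on the numerical data. The Euler form on $\Gamma$ is
\begin{align}\label{RR}
\chi(v_1,v_2)=r_2n_1-r_1n_2+D_1\beta_2-D_2\beta_1+\tfrac1{12}c_2(X)(r_1D_2-r_2D_1).
\end{align}
For $v$ as in (\ref{class}), we put $d=DH^2$ and $\ell=\beta H$. We call $d$ the \emph{degree} and $(r,d)$ the \emph{type} of $v$. Two classes are \emph{parallel} if their vectors $(r,d,\ell)$ are proportional. For $r>0$ we set
\[
\mu=\frac d{rh},\qquad\overline\ell=\ell+\frac{d^2}{2rh},\qquad\Pi(v)=\Bigl(\mu,-\frac\ell{rh}\Bigr).
\]

Choose $\sigma\colon\Gamma\to\{\pm1\}$ with $\sigma(u+v)=(-1)^{\chi(u,v)}\sigma(u)\sigma(v)$, equal to $1$ on the isotropic summand $N_1\oplus H^6(X,\ZZ)$. It factors through $\Gamma/2\Gamma$. So there is a positive multiple $k_0$ of $4$ such that $\sigma(e^Lv)=\sigma(v)$ for all $L\in k_0N^1$.

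\subsection{Tilt stability}
For $b\in\mathbb{R}$, let $\aA_b$ be the tilt of $\Coh(X)$ generated by the slope semistable sheaves with $\mu>b$, including torsion sheaves, and the shifts by $[1]$ of those with $\mu\le b$. For $w>b^2/2$, tilt stability on $\aA_b$ is defined by
\[
\nu_{b,w}=\frac{-\ell-wrh}{d-brh},
\]
with value $+\infty$ when the denominator vanishes. We refer to~\cite{BMS} and~\cite[Section~1]{FT0} for its wall and chamber structure.

By a \emph{line} $W$ of slope $s$ and radius $\rho>0$ we mean
\[
W=\{(b,w):w=sb+(\rho^2-s^2)/2\}.
\]
It meets the region $w>b^2/2$ over $|b-s|<\rho$. An object $E$ is \emph{$W$-semistable} if $E\in\aA_b$ is $\nu_{b,w}$-semistable of slope $s$ at one point of this segment. It is then so at every point of the segment~\cite[Lemma~4.3]{BMS}.

Let $v$ be a class with $r>0$ and $\overline\ell\ge0$, or with $r=0$ and $d>0$. For each $\rho>0$ there is exactly one line on which $v$ has slope $s$ and positive denominator. It is given by
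\begin{align}\label{pencil}
s=\mu-\sqrt{\rho^2+2\overline\ell/rh}\quad(r>0),\qquad s=-\ell/d\quad(r=0).
\end{align}
These lines form the \emph{pencil} of $v$. For $r>0$ they pass through $\Pi(v)$.

The function $\eta=d-(s+\rho)rh$ is linear in $v$. Since $d-brh>0$ for $|b-s|<\rho$, the class of a $W$-semistable object satisfies
\begin{align}\label{eta}
0\le\eta\le\overline\ell/\rho\quad(r>0),\qquad\eta=d>0\quad(r=0),\qquad\eta\ge2\rho h\quad(r<0).
\end{align}
In the first case we have used $\eta=2\overline\ell/(\mu-s+\rho)$.

Write $\ch^b=e^{-bH}\ch$. The following is~\cite[Theorem~1.1]{LLPZ} at the point $b=s$ of $W$, where the discriminant $d^2+2rh\ell$ is at most $(d-srh)^2$.

\begin{thm}[\cite{LLPZ}]\label{BG}
There is a constant $C_X$, depending only on $(X,H)$, such that for every line $W$, every $W$-semistable object $E$ satisfies
\[
\ch_3^s(E)\le(\rho^2/6+C_X)(d-srh).
\]
\end{thm}

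\subsection{The wall-crossing formula}
\emph{Truncated Gieseker stability} compares reduced Hilbert polynomials after dropping their constant terms. For two dimensional sheaves it is slope stability for $-\ell/d$. For $\rho\gg0$ in the pencil of $v$, the semistable objects of class $v$ are the truncated Gieseker semistable sheaves. Let $J(v)\in\QQ$ be their generalized DT invariant.

By the Joyce-Song formula (see~\cite[Section~5]{FT0} or~\cite[Section~2]{Fey}),
\begin{align}\label{gieseker}
\DT(v)-J(v)\in\sum\QQ\cdot J(v_0)\cdots J(v_p),
\end{align}
where the sum is over $v=v_0+\dots+v_p$ with $p\ge1$ and all $v_i$ parallel to $v$.

Let $J_W^+(v)$ and $J^-_W(v)$ be the generalized DT invariants for tilt stability just above and just below a line $W$. They are zero unless $v$ is the class of a $W$-semistable object. We absorb signs by putting
\[
a(v)=-\sigma(v)J(v),\qquad a^\pm_W(v)=-\sigma(v)J_W^\pm(v),
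\]
and we work in the Lie algebra with $[x^u,x^v]=\chi(u,v)x^{u+v}$.

\begin{thm}[{\cite[Section~4 and Appendix~C]{FT0}}]\label{WCF}
For fixed $v$, the numbers $J^\pm_W(v)$ are the one-sided limits of a function of $\rho$ which is locally constant outside a locally finite set. On each line $W$ we have
\begin{align}\label{product}
\prod_{\theta\ \mathrm{increasing}}\exp\Bigl(\sum_{\theta(v)=\theta}a^+_W(v)x^v\Bigr)
=\prod_{\theta\ \mathrm{decreasing}}\exp\Bigl(\sum_{\theta(v)=\theta}a^-_W(v)x^v\Bigr),
\end{align}
where $\theta(v)=r/(d-srh)$. This means that reordering the right hand side expresses each $a_W^+(v)x^v$ as a finite Lie polynomial in the $a^-_W(u)x^u$.
\end{thm}

The reference assumes the conjecture of~\cite{BMT}. That assumption is removed in~\cite{LLPZ} and~\cite[Section~5]{Rek}.

We call $v$ \emph{active} if $J^-_W(v)\ne0$ for some $W$. This includes all $v$ with $J(v)\ne0$. A \emph{decomposition} of $v$ on $W$ is an expression $v=v_0+\dots+v_p$ in which every $J^-_W(v_i)$ is non-zero and the $v_i$ are not all parallel. If $v$ has no decomposition on $W$, then $J^+_W(v)=J^-_W(v)$. Tensoring with $\oO_X(H)$ preserves $J$ and the set of active classes.

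\subsection{Bounds on Chern characters}
A line in the pencil of $v$ is \emph{large for $v$} if $\rho>\max(1,r\overline\ell)$ when $r>0$, or $\rho>d/2h$ when $r=0$.

\begin{lem}\label{large}
If $W$ is large for $v$, then the $W$-semistable objects of class $v$ are the truncated Gieseker semistable sheaves, and $J_W^\pm(v)=J(v)$.
\end{lem}
\begin{proof}
It is enough to show that no large line is a wall. Suppose that $v$ is a sum of classes $v_i$ of $W$-semistable objects. Since $\eta<2\rho h$, (\ref{eta}) gives $0\le r_i\le r$. If $r=0$, the $v_i$ are therefore parallel. If $r>0$, then
\[
d_i-\frac{r_i}rd=\eta_i-\frac{r_i}r\eta
\]
lies in $\frac1r\ZZ$ and has absolute value at most $\eta<1/r$. So it vanishes, and again the $v_i$ are parallel.
\end{proof}

\begin{lem}\label{bounds}
Fix a type $(r,d)$. There is a constant $C$ with the following properties.
\begin{enumerate}
\item If $r>0$, a $W$-semistable object of this type has $\ell\ge-d^2/2rh$ and
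\[
-n\le C(1+|\ell|)(1+\rho+|\ell|^{1/2}),\qquad-n\le C(1+\ell^2).
\]
\item If $r=0<d$, a slope semistable sheaf of this type has $-n\le\ell^2/2d+C$.
\end{enumerate}
\end{lem}
\begin{proof}
For $r>0$ we have $\overline\ell\ge0$ by (\ref{eta}). By (\ref{pencil}), Theorem~\ref{BG} reads
\[
\ch_3^\mu\le(\mu-s)\bigl(\tfrac23\overline\ell+C_Xrh\bigr).
\]
As $\ch_3^\mu=-n+O(1+|\ell|)$, this gives the first bound on $n$. By Lemma~\ref{large} we may assume $\rho\le r\overline\ell+2$, which gives the second. For $r=0$, apply Theorem~\ref{BG} on the large line of radius $1+d/2h$, where $\ch_3^s=-n-\ell^2/2d$.
\end{proof}

\begin{lem}\label{finite}
Consider slope semistable sheaves of a fixed type $(r,d)$ with $|\ell|$ bounded.
\begin{enumerate}
\item If $r>0$, only finitely many $(D,\beta)$ occur.
\item If $r=0<d$, only finitely many $D$ occur, and $n/\|\beta\|\to\infty$ as $\|\beta\|\to\infty$.
\end{enumerate}
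\end{lem}
\begin{proof}
In (1), the double duals $E^{\vee\vee}$ form a bounded family by~\cite[Theorem~4.4]{Lan}. The cycle of $E^{\vee\vee}/E$ is effective of bounded degree, so it has finitely many possible classes.

In (2), there are finitely many effective divisor classes of degree at most $d$. So for a fixed line bundle $L$, the Harder-Narasimhan factors of $E\otimes L$ have bounded slopes. By Lemma~\ref{bounds}(2), $\ch_3(E\otimes L)$ is bounded above. Thus $n\ge-\beta L-C_L$ for every $L\in N^1$, and the claim follows.
\end{proof}

\subsection{The integer $\delta$}

\begin{lem}\label{delta}
For $m\gg0$ we have $J(e^{mH}-e^{-mH})\neq0$.
\end{lem}
\begin{proof}
The pencil of $v=e^{mH}-e^{-mH}$ has $s=0$. By Theorem~\ref{BG}, there are no semistable objects of class $v$ unless $\rho^2\ge m^2-6C_X$. So for any decomposition we have $\rho h>mh-1$.

Each part has $d_i>0$ and $d_i\ge\rho h|r_i|$. Some part has positive rank and some part has negative rank. Since $\sum d_i=2mh$, there are exactly two parts, and they have the form
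\[
v_1=e^{mH}(1,D,-\beta_1,-n_1),\qquad v_2=-e^{-mH}(1,D,-\beta_2,-n_2),\qquad DH^2=0.
\]
Both $\beta_iH$ equal $\ell_0=h(m^2-\rho^2)/2\in[0,3hC_X]$. Comparing $\ch_3$ gives $n_2-n_1=2m\ell_0$.

Take $W$-semistable objects of classes $v_1$ and $v_2$, and let $G_1$ and $G_2$ be their twists by $-mH$ and $mH$. Then $G_1$ is tilt semistable at a point with $b=-1/h$, and $G_2$ at a point with $b=1/h$. In both cases the denominator $d-brh$ takes its least positive value $1$. Semistability then just says that no non-zero subobject has denominator zero, so it holds for all $w$. Theorem~\ref{BG} at $w=1$ bounds $-n_1$ and $n_2$ above, independently of $m$. Hence $\ell_0=0$, $\rho=m$ and $n_1=n_2$.

Letting $w\to\infty$, we see that $G_1$ is a torsion free sheaf. The Hodge index theorem gives $D=0$ and $\beta_1=0$, and then $\beta_2=0$. The object $G_2$ has degree zero and lies in $\aA_b$ for $0<b<2m$. So $\hH^0(G_2)$ has dimension at most one and $\hH^{-1}(G_2)$ has rank one. By semistability, no sheaf of dimension at most one maps non-trivially to $G_2$. Therefore $\hH^{-1}(G_2)$ is reflexive, hence a line bundle, and $\hH^0(G_2)$ is zero dimensional. As $\Ext^2(\hH^0(G_2),\hH^{-1}(G_2))=0$, the sheaf $\hH^0(G_2)$ is a direct summand of $G_2$, so it vanishes. Thus $n_1=n_2=0$, and $G_1$ and $G_2[-1]$ are line bundles.

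So the only decomposition is $v=e^{mH}+(-e^{-mH})$. Line bundles and their shifts are rigid and tilt stable, so both parts have invariant $\tau$. Theorem~\ref{WCF} gives $J(v)=\pm\tau^2\chi(\oO_X(2mH))\ne0$.
\end{proof}

\begin{defi}
Let $\delta$ be the least $d>0$ such that $J(v)\ne0$ for some $v$ of type $(0,d)$. The \emph{excess} of a class $v$ is
\[
\ex(v)=n+\frac{\ell^2}{2\delta}.
\]
\end{defi}

By (\ref{gieseker}), using $\DT$ in place of $J$ gives the same $\delta$. We will often use the identity
\begin{align}\label{exadd}
\ex\Bigl(\sum_iv_i\Bigr)=\sum_i\ex(v_i)+\frac1\delta\sum_{i<j}\ell_i\ell_j .
\end{align}

\section{DT invariants near the Castelnuovo bound}

In this section $v$ runs through a sequence of classes of fixed rank $r>0$ and bounded degree, with $\ell\to\infty$. Assertions are made for $\ell\gg0$. Implied constants may depend on the sequence, but not on the term or on the chosen decomposition.

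\subsection{The higher rank Castelnuovo bound}

\begin{lem}\label{parts}
Suppose that $-n\ge\epsilon\ell^2$ for a fixed $\epsilon>0$. There is $\epsilon'>0$ such that the following hold.
\begin{enumerate}
\item We have $J^\pm_W(v)=0$ for $\rho<\epsilon'\ell$. So if $v$ is active, it has a decomposition on some line.
\item In any decomposition of $v$, the number of parts and their degrees are bounded, $0\le r_i\le r$, and $\ell_i\ge-O(1)$.
\item A part of rank zero has $\ell_i\ge\epsilon'\ell$ and $\ex(v_i)\ge-O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{bounds}(1), $\rho/\ell$ is bounded away from zero on any line carrying a semistable object of class $v$. This gives (1). It also applies to a line on which $v$ has a decomposition, by taking a direct sum.

On such a line, (\ref{eta}) gives $\eta=O(1)$, and so $s+\rho=\mu-\eta/rh=O(1)$. By (\ref{eta}) again, no part has negative rank and at most $\eta$ parts have rank zero. Also $d_i=\eta_i+(s+\rho)r_ih$ is bounded. Parts of positive rank have $\ell_i\ge-O(1)$ by Lemma~\ref{bounds}(1).

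A part of rank zero has $\ell_i=-sd_i\ge\rho-O(1)$. The line is large for it, so $J(v_i)\ne0$ and $d_i\ge\delta$. Lemma~\ref{bounds}(2) now bounds its excess.
\end{proof}

\begin{prop}\label{cast}
For each type $(r,d)$ with $r>0$, there is $C$ such that every active class of this type satisfies $\ex(v)\ge-C(1+|\ell|)$.
\end{prop}
\begin{proof}
We use induction on $r$. Let $\kappa$ be the larger of $1/2\delta$ and $\limsup(-n/\ell^2)$. Here the upper limit is over active classes of rank $r$ with $0\le d<rh$ and $\ell\to\infty$. It is finite by Lemma~\ref{bounds}(1). Twisting by a fixed multiple of $H$ changes $\ell$ by $O(1)$ and $n$ by $O(\ell)$. So $-n\le(\kappa+o(1))\ell^2$ for all active classes of rank $r$ and bounded degree.

We claim that any sequence of such classes with $\ell\to\infty$ and $-n/\ell^2\to\kappa$ has a subsequence on which $\ex(v)\ge-O(\ell)$. The claim implies $\kappa=1/2\delta$. A sequence violating the proposition would have $\ell\to\infty$ by Lemma~\ref{bounds}(1), and then $-n/\ell^2\to\kappa$. So the claim also implies the proposition.

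To prove the claim, choose decompositions by Lemma~\ref{parts}. Pass to a subsequence on which the number and types of the parts are constant and $\ell_i/\ell\to\xi_i$. Then $\xi_i\ge0$ and $\sum\xi_i=1$. Every part satisfies $-n_i\le\kappa\ell_i^2+o(\ell^2)$, so $\sum\xi_i^2\ge1$. Hence, after renumbering, $\xi_0=1$ and $\xi_i=0$ for $i\ge1$.

By Lemma~\ref{parts}(3), the parts with $i\ge1$ have positive rank. So $r_0<r$, and $\ex(v_0)\ge-O(\ell)$ by induction or by Lemma~\ref{parts}(3). Put $j=\ell-\ell_0$, so that $j\ge-O(1)$ and $j=o(\ell)$. Lemma~\ref{bounds}(1) gives $n_i\ge-O(1+j^2)$ for $i\ge1$. Therefore
\[
\ex(v)=\ex(v_0)+\sum_{i\ge1}n_i+\frac{j(2\ell-j)}{2\delta}
\ge-O(\ell)+\frac{j\ell}\delta-O(j^2)\ge-O(\ell).\qedhere
\]
\end{proof}

\begin{lem}\label{heavy}
Let $v=v_0+\dots+v_p$ with $p$ bounded. Suppose that $\ell_0\ge\ell_i\ge-O(1)$ and $\ex(v_i)\ge-O(1+|\ell_i|)$ for all $i$. If $\ex(v)\le O(\ell)$, then $\ell_i=O(1)$ for $i\ge1$, and $\ex(v_0)\le O(\ell)$.
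\end{lem}
\begin{proof}
Every term on the right of (\ref{exadd}) is at least $-O(\ell)$, hence also at most $O(\ell)$. Now use $\ell_0\ge\ell/(p+1)$.
\end{proof}

\subsection{The formula near the bound}
For classes of positive rank, write $u\preceq u'$ if $\Pi(u)\le\Pi(u')$ in the lexicographic order.

\begin{defi}
A \emph{chain} for $v$ is a sequence $\cc=(F,v_1,\dots,v_p)$ of classes with sum $v$ and non-zero invariants $J$, such that $F$ has type $(0,\delta)$, each $v_i$ has positive rank, and
\[
v_1\preceq\dots\preceq v_p,\qquad\mu(v_p)<\mu(v),\qquad\ell(v_i)\le\ell(F).
\]
Let $p_1,p_2,\dots$ be the multiplicities of the distinct points among the $\Pi(v_i)$. The \emph{weight} of the chain is
\[
\wt(\cc)=\frac{a(F)}{p_1!\,p_2!\cdots}\prod_{i=1}^p\chi(v_i,F+v_1+\dots+v_{i-1})\,a(v_i).
\]
\end{defi}

The slopes of the $v_i$ are bounded above and their total degree is $d-\delta$. So only finitely many types occur. By Lemmas~\ref{bounds} and~\ref{finite}, each $v$ has finitely many chains.

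\begin{thm}\label{chains}
Fix a type $(r,d)$ with $r>0$ and a constant $C_0$. For all $v$ of this type with $\ex(v)\le C_0\ell$ and $\ell\gg0$, we have
\[
a(v)=\sum_{\cc}\wt(\cc),
\]
where $\cc$ runs over the chains for $v$. In these chains $\ell(v_i)=O(1)$ and $\ex(F)\le O(\ell)$.
\end{thm}
\begin{proof}
The last assertion follows from Proposition~\ref{cast} and Lemmas~\ref{bounds}(2) and~\ref{heavy}. So the points $\Pi(v_i)$ lie in a finite set $S$ independent of $v$.

Let $W(\cc)$ be the line through $\Pi(v)$ and $\Pi(v_p)$. Its slope tends to $-\infty$. By (\ref{pencil}) for $v_p$, its radius $\rho(\cc)$ tends to infinity, and it belongs to the pencil of $v$. We prove by induction on $r$ that for every $W$ in this pencil,
\begin{align}\label{jump}
a^+_W(v)-a^-_W(v)=\sum_{W(\cc)=W}\wt(\cc).
\end{align}
By Lemma~\ref{parts}(1) this gives
\begin{align}\label{below}
a^-_W(v)=\sum_{\rho(\cc)<\rho}\wt(\cc),
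\end{align}
and the theorem is the case $\rho\gg0$.

Consider a decomposition of $v$ on $W$. By Lemma~\ref{parts}, Proposition~\ref{cast} and Lemma~\ref{heavy}, one part $u$ has $\ell(u)=\ell+O(1)$. We call it heavy. The other parts have positive rank, bounded degree and bounded $\ell_i$. Enlarge $S$ so that it contains their images under $\Pi$.

For $\ell\gg0$, no non-vertical line through two points of $S$ contains $\Pi(v)$. So $W$ contains at most one point of $S$. If it contains none, both sides of (\ref{jump}) vanish. Suppose that it contains $\pi\in S$. By (\ref{pencil}) its slope tends to $-\infty$. Hence $\pi$ lies to the left of $\Pi(v)$, and $W$ is large for all classes over $\pi$ of rank at most $r$.

Put $\Sigma=\sum a(u')x^{u'}$, summed over these classes. A heavy part $u$ has $r(u)=0$ or $\mu(u)>\mu(v)$. So $u$ and $v$ have smaller $\theta$ than the classes over $\pi$. Every decomposition has exactly one heavy part. Thus, in computing $a^+_W(v)$, formula (\ref{product}) reduces to
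\[
e^{U^+}e^\Sigma=e^\Sigma e^{U^-},
\]
taken to first order in the sums $U^\pm$ of the terms belonging to $v$ and to heavy classes. Hence $U^+=e^{\mathrm{ad}\,\Sigma}U^-$, and the left side of (\ref{jump}) equals
\begin{align}\label{linear}
\sum_{m\ge1}\frac1{m!}\sum_{v=u+u_1+\dots+u_m}a^-_W(u)\prod_{i=1}^m\chi(u_i,u+u_1+\dots+u_{i-1})\,a(u_i).
\end{align}
Here $\Pi(u_i)=\pi$, $a(u_i)\ne0$ and $0\le r(u)<r$. Each such $u$ has bounded degree and excess at most $O(\ell)$, and $W$ lies in its pencil.

If $r(u)=0$, then $a^-_W(u)=a(u)$ by Lemma~\ref{large}. This vanishes for $d(u)<\delta$ by the definition of $\delta$, and for $d(u)>\delta$ by Lemma~\ref{bounds}(2). So these terms give the chains in which every $v_i$ lies over $\pi$.

If $r(u)>0$, we apply (\ref{below}) to $u$. Let $\pi'=(\mu',w')$ be the last point of a chain for $u$. It lies in a fixed finite set, and the line of that chain has slope
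\[
-\frac{w'+\ell(u)/(r(u)h)}{\mu(u)-\mu'} .
\]
In the pencil of $u$ the radius increases as the slope decreases. So for $\ell\gg0$, this line has radius less than $\rho$ exactly when $\pi'<\pi$ lexicographically. Appending $u_1,\dots,u_m$ to such a chain gives a chain for $v$ with last point $\pi$. Conversely, every remaining chain for $v$ with last point $\pi$ arises exactly once in this way, by removing its members over $\pi$. The weights agree with (\ref{linear}), which proves (\ref{jump}).
\end{proof}

\section{Non-vanishing of higher rank DT invariants}

In this section we prove Theorem~\ref{A}. Fix $P\in N^1$ with $PH^2=\delta$. The letter $k$ denotes a positive multiple of $k_0$.

\subsection{Tails of generating series}
Let $\KK=\QQ((q^{1/6}))$. For $\alpha=(r,D,\beta)\in\ZZ\oplus N^1\oplus\frac12N_1$ we introduce a monomial $t^\alpha$ and put $\ell(\alpha)=\beta H$. We identify $x^v$ with $q^nt^{(r,D,\beta)}$.

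Let $\Lambda$ be the ring of sums $A=\sum A_\alpha t^\alpha$, $A_\alpha\in\KK$, such that for each $C$ only finitely many $\alpha$ with $\ell(\alpha)\le C$ occur. Let $\widehat\Lambda\supset\Lambda$ be the ring of sums in which $\ell$ is bounded below and, for each $C$, only finitely many monomials have both $\ell\le C$ and $n\le C$. It is a ring of iterated Laurent series over $\QQ[\ker\ell]$, so it is an integral domain. We write $[A]_D$ for the part of $A$ with first Chern class $D$. We let $e^L$ act on monomials by $x^v\mapsto x^{e^Lv}$.

Put $\gamma=(0,0,PH)$. If $F$ has rank zero, first Chern class $P$ and $\ell(F)=j$, then
\begin{align}\label{twist}
x^{e^{-kH}F}=x^F\,t^{k\gamma}\,q^{-jk-\delta k^2/2}.
\end{align}

\begin{defi}
An element $A\in\Lambda$ \emph{has a tail} if there are a constant $C$ and polynomials $T_j(A)\in\widehat\Lambda[k]$, for $j\in\frac12\ZZ$, with the following properties.
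\begin{enumerate}
\item Every monomial of $A$ has excess at least $-C(1+|\ell|)$.
\item Every monomial of $T_j(A)$ has $\ell\ge j-C$.
\item For every $\alpha$ and every integer $N>0$, we have for $k\gg0$
\[
q^{\delta k^2/2}A_{\alpha+k\gamma}\equiv\sum_{j\ge-N}q^{-jk}\,T_j(A)_\alpha\pmod{q^{Nk}}.
\]
\end{enumerate}
\end{defi}

The sum in (3) is finite by (2). If $j$ is the largest index with $T_j(A)_\alpha\neq0$, then
\begin{align}\label{order}
\mathrm{ord}_qA_{\alpha+k\gamma}=-\delta k^2/2-jk+O(1)\qquad(k\gg0).
\end{align}
In particular the tail is unique, coefficient by coefficient. It is $\KK$-linear and commutes with $[\,\cdot\,]_D$. An element with $\ex\ge\epsilon\ell^2-C$ on all its monomials, for some $\epsilon>0$, has zero tail. This includes the Laurent polynomials in $t$ over $\KK$.

\begin{lem}\label{leibniz}
If $A$ and $B$ have tails, then so does $AB$, and
\[
T_j(AB)=T_j(A)B+AT_j(B).
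\]
\end{lem}
\begin{proof}
Condition (1) follows from (\ref{exadd}), and (2) is clear. Fix $\alpha$ and $N$. A monomial which matters in (3) has excess at most $O(k)$. By Lemma~\ref{heavy}, it comes from a product $A_{\alpha_1}B_{\alpha_2}$ in which $\ell(\alpha_1)$ or $\ell(\alpha_2)$ is at most a constant $C'$. So $(AB)_{\alpha+k\gamma}$ may be replaced by the finite sum
\[
\sum_{\ell(\alpha')\le C'}\bigl(A_{\alpha-\alpha'+k\gamma}B_{\alpha'}+A_{\alpha'}B_{\alpha-\alpha'+k\gamma}\bigr).
\]
Enlarge $C'$ so that $T_j(A)_{\alpha-\alpha'}=T_j(B)_{\alpha-\alpha'}=0$ whenever $\ell(\alpha')>C'$ and $j\ge-N-1$. Now insert the expansions of $A$ and $B$ modulo $q^{(N+1)k}$.
\end{proof}

\subsection{Tails of the DT series}
Let $g\ZZ$, with $g>0$, be the set of degrees $DH^2$ for $D\in N^1$. For $r\ge1$ and $d\in g\ZZ$ we set
\[
\Theta_{r,d}=\sum_{v\text{ of type }(r,d)}a(v)x^v,\qquad
f_j=\sum_{\substack{F=(0,P,-\beta,-n)\\ \beta H=j}}a(F)x^F.
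\]
By Lemmas~\ref{bounds} and~\ref{finite}, $\Theta_{r,d}\in\Lambda$ and $f_j\in\widehat\Lambda$.

Take variables $z_{r,d}$ with the same indices. For a polynomial $Q$ in them, let $Q(\Theta)$ be its value at $z_{r,d}=\Theta_{r,d}$. For $p\ge1$ define a derivation by
\[
\partial_pz_{r,d}=\frac1{p!}\sum r_1\cdots r_p\,z_{r_1,d_1}\cdots z_{r_p,d_p}.
\]
The sum is over ordered $p$-tuples with $\sum(r_i,d_i)=(r,d-\delta)$ and $d_i/r_i<d/r$ for all $i$. It is finite, and $\partial_1z_{r,d}=rz_{r,d-\delta}$.

\begin{prop}\label{top}
Let $Q$ be a non-constant polynomial with non-negative coefficients, and let $p=p(Q)$ be the largest integer with $\partial_pQ\ne0$. Then $Q(\Theta)$ has a tail, and
\[
T_j(Q(\Theta))=\Bigl(\frac{\delta k^2}2\Bigr)^pf_j\cdot(\partial_pQ)(\Theta)+(\text{terms of lower degree in }k).
\]
\end{prop}
\begin{proof}
By positivity, $p(Q)$ is the maximum of $p(z_{r,d})$ over the variables in $Q$. So by Lemma~\ref{leibniz} we may take $Q=z_{r,d}$. Condition (1) is Proposition~\ref{cast}.

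Fix $\alpha$ and $N$. The classes which matter in condition (3) have excess at most $O(k)$, so Theorem~\ref{chains} applies. Write the first member of a chain as $e^{-kH}F$, and let $P'$ be its first Chern class. The $(D_i,\beta_i)$ lie in a finite set by Lemma~\ref{finite}(1). On type $(0,\delta)$ the excess is invariant under twisting by $H$. Hence
\[
\beta(F)=k(P-P')H+O(1),\qquad\ell(F)=O(1),\qquad n(F)\le O(k).
\]
Multiplication by $H$ is injective on $N^1$, so Lemma~\ref{finite}(2) forces $P'=P$ for $k\gg0$. Also $a(e^{-kH}F)=a(F)$. By (\ref{twist}), conditions (2) and (3) hold with
\[
T_j(\Theta_{r,d})=\sum\wt(e^{-kH}F,v_1,\dots,v_p)\,x^{F+v_1+\dots+v_p}.
\]
Here $F$ runs over the classes in $f_j$. The sequence $v_1\preceq\dots\preceq v_p$ has any length, total type $(r,d-\delta)$, and $d_i/r_i<d/r$.

By (\ref{RR}), the $i$-th Euler pairing in the weight is a quadratic polynomial in $k$ with leading term $r_i\delta k^2/2$. So the top degree in $k$ comes from the longest sequences. Their leading coefficients are symmetric in the $v_i$. The sum over sorted sequences with the factor $1/(p_1!p_2!\cdots)$ therefore equals the sum over all sequences with the factor $1/p!$.
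\end{proof}

\begin{exam}
Suppose that $N^1=\ZZ H$ and $\delta=H^3$, as for the quintic 3-fold~\cite{AFKPS}. Then $\partial_rz_{r,\delta}=z_{1,0}^r/r!$. So the tail of the rank $r$ series with $D=H$ begins with
\[
\frac1{r!}\Bigl(\frac{\delta k^2}2\Bigr)^rf_j\,\Theta_{1,0}^{\,r}.
\]
In the tail, the power of the MacMahon function in (\ref{toda}) extends to the $r$-th power of the whole rank one series.
\end{exam}

In general we have to iterate. Put $Q_0=z_{r,d}$ and $Q_{N+1}=\partial_{p(Q_N)}Q_N$.

\begin{lem}\label{iterate}
There is $N_0$ such that for $N\ge N_0$, the polynomial $Q_N$ involves only variables of rank one and $Q_{N+1}=\partial_1Q_N$. If $r\nmid d$, then $p(z_{r,d})\ge2$.
\end{lem}
\begin{proof}
Let $r'\ge2$ and $d'\in g\ZZ$. Let $d_1$ be the largest element of $g\ZZ$ less than $d'/r'$. Then $0<d'-r'd_1\le r'g$, with equality only if $d'\in r'g\ZZ$. The pair
\[
(1,d_1),\qquad(r'-1,d'-\delta-d_1)
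\]
contributes to $\partial_2z_{r',d'}$ if $d'-r'd_1<r'\delta$. So $\partial_2z_{r',d'}\ne0$ unless $\delta=g$ and $d'\in r'g\ZZ$. In that case $\partial_2z_{r',d'-\delta}\ne0$. In particular the last assertion holds.

Each $Q_N$ is non-zero with non-negative coefficients. Its monomials have total rank $r$ and a common number of factors, which increases by $p(Q_N)-1$ at each step. If this number is less than $r$, a variable of rank at least two occurs. By the previous paragraph the number then increases within two steps. So it reaches $r$.
\end{proof}

\subsection{Separating a rank one factor}
Put $Z_D=[\Theta_{1,DH^2}]_D$. Every torsion free sheaf of rank one is stable, so $e^LZ_D=Z_{D+L}$ for $L\in k_0N^1$. The part of $Z_D$ with least $\ell$ is a multiple of the single monomial $t^{(1,D,-D^2/2)}$. It is non-zero because $J(e^D)=\tau$. For $A\in\Lambda$ we write
\[
A^{(m)}=\sum q^{-m\ell(\alpha)}A_\alpha t^\alpha.
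\]

We call $R$ \emph{admissible of type $(r,d)$} if it is a non-zero polynomial with non-negative coefficients whose monomials have the form $z_{1,d_1}\cdots z_{1,d_r}$ with $\sum d_i=d$. Let $d_0$ be the least $d_i$ that occurs, and put $R_0=\partial R/\partial z_{1,d_0}$.

Let $m$ run over the positive multiples of $k_0r\delta$, and put
\[
N=mh/\delta,\qquad L=(NP-mH)/r .
\]
Then $L\in k_0N^1$ and $LH^2=0$.

\begin{lem}\label{separate}
Let $R$ be admissible of type $(r,DH^2)$ with $r\ge2$, and let $D_1\in N^1$ have degree $d_0$. There are monomials $y_m$, depending only on $m$, $D_1$ and the numerical data, with the following property. For each $\alpha$ and $m\gg0$, the coefficients of $t^\alpha$ in
\[
y_m^{-1}\,e^L\bigl[(\partial_1^NR)(\Theta)\bigr]_{D-NP}\qquad\text{and}\qquad Z_{D_1}^{(m)}\cdot[R_0(\Theta)]_{D-D_1}
\]
are equal.
\end{lem}
\begin{proof}
Since $e^L$ permutes the $Z_{D'}$ of each degree,
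\[
e^L[(\partial_1^NR)(\Theta)]_{D-NP}=[(\partial_1^NR)(\Theta)]_{D-mH}.
\]
For $D'$ of degree $d_0$, expanding $e^{-mH}$ gives
\[
Z_{D'-mH}=y_m\,t^{(0,0,m(D'-D_1)H)}Z_{D'}^{(m)},
\]
where
\[
y_m=q^{m^3h/6-m^2d_0/2}\,t^{(0,-mH,mD_1H-m^2H^2/2)}.
\]
With $V=mh-d_0$ we have $\ell(y_m)=(d_0^2-V^2)/2h$.

By the Leibniz rule, $\partial_1^NR$ is $z_{1,-V}R_0$ plus a combination of monomials $\prod z_{1,-u_i}$ with
\[
-O(1)\le u_i\le V-1,\qquad\sum u_i=V+O(1).
\]
By convexity, $\sum u_i^2\le(V-1)^2+O(1)$. By Lemma~\ref{bounds}(1), the value of such a monomial at $\Theta$ is supported in $\ell\ge-\sum u_i^2/2h$. After division by $y_m$ it is supported in $\ell\ge V/h-O(1)$, so it does not contribute to $t^\alpha$ for $m\gg0$.

The term $z_{1,-V}R_0$ contributes
\[
\sum_{D'H^2=d_0}t^{(0,0,m(D'-D_1)H)}\,Z_{D'}^{(m)}\,[R_0(\Theta)]_{D-D'} .
\]
The first factor has $\ell=0$. Since $\Theta_{1,d_0}$ and $R_0(\Theta)$ lie in $\Lambda$, only finitely many $D'$, and finitely many exponents of $t$ in the other two factors, can give $\ell=\ell(\alpha)$. These finite sets are independent of $m$. For $D'\ne D_1$ the exponent $m(D'-D_1)H$ tends to infinity. So only $D'=D_1$ contributes for $m\gg0$.
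\end{proof}

\subsection{Proof of Theorem~\ref{A}}
From now on we choose $P$ so that $f_j\ne0$ for some $j$. This is possible by the definition of $\delta$. Tails are unique and $\widehat\Lambda$ is a domain, so Proposition~\ref{top} gives
\begin{align}\label{propagate}
[Q(\Theta)]_D=0\quad\Longrightarrow\quad[(\partial_{p(Q)}Q)(\Theta)]_{D-P}=0 .
\end{align}

\begin{prop}\label{nonzero}
If $R$ is admissible of type $(r,DH^2)$, then $[R(\Theta)]_D\ne0$.
\end{prop}
\begin{proof}
For $r=1$ this says that $Z_D\neq0$. For $r\ge2$, choose $D_1$ as in Lemma~\ref{separate}. By induction on $r$ we have $[R_0(\Theta)]_{D-D_1}\ne0$. Looking at the terms with least $\ell$, we find $\alpha$ such that $Z_{D_1}^{(m)}[R_0(\Theta)]_{D-D_1}$ has non-zero coefficient of $t^\alpha$ for all $m$. So $[(\partial_1^NR)(\Theta)]_{D-NP}\ne0$ for some $N$, and (\ref{propagate}) gives the result.
\end{proof}

Now fix $(r,D)$, take $Q_0=z_{r,DH^2}$, and put
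\[
A_N=[Q_N(\Theta)]_{D-NP},\qquad\Phi=-\sum_{\beta,n}\sigma(v)\DT(v)x^v,
\]
where $v=(r,D,-\beta,-n)$. By Lemma~\ref{iterate} and Proposition~\ref{nonzero}, $A_N\ne0$ for $N\ge N_0$. By (\ref{propagate}), $A_N\ne0$ for all $N\ge0$.

In each term of (\ref{gieseker}) we have $\ell_i=\ell r_i/r$. So by (\ref{exadd}) and Proposition~\ref{cast}, every monomial of $\Phi-A_0$ has excess at least $\ell^2/r^2\delta-O(1+|\ell|)$. Thus $\Phi$ has the same tail as $A_0$. In particular Theorem~\ref{A}(1) holds.

By Proposition~\ref{top}, the coefficient of $k^{2p(Q_0)}$ in $T_j(\Phi)$ is a non-zero multiple of $f_jA_1$. This is non-zero for some $j$, and (\ref{order}) gives Theorem~\ref{A}(2). \qed

\section{Reconstruction of the rank one theory}

In this section we prove Theorems~\ref{B} and~\ref{C}.

\subsection{Comparison of two 3-folds}
A line bundle which is not a multiple of $H$ need not preserve the stability of two dimensional sheaves. Nevertheless the series $f_j$ has the following symmetry.

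\begin{lem}\label{theta}
For $L\in k_0N^1$ we have $e^Lf_j=f_{j-PHL}$.
\end{lem}
\begin{proof}
On classes with fixed $(r,D)$, the operator $e^L$ translates $\beta$ by a constant, and $n$ by $\beta L$ plus a constant. Since $e^LZ_D=Z_{D+L}$, uniqueness of tails gives
\[
T_{j-PHL}(Z_{D+L})=e^LT_j(Z_D).
\]
The coefficients of $k^2$ give $f_{j-PHL}Z_{D+L-P}=(e^Lf_j)Z_{D+L-P}$. By Lemma~\ref{finite}(2), $e^Lf_j$ lies in the domain $\widehat\Lambda$, so we can cancel.
\end{proof}

Let $(X',H')$ have the same numerical data as $(X,H)$. We use the same $\sigma$ and $k_0$ for both, and mark the series of $X'$ with a prime.

\begin{prop}\label{compare}
Let $\lambda_0\in\QQ((q))^\times$, and suppose that $\Phi-\lambda_0\Phi'$ is a Laurent polynomial in $t$ over $\KK$. Then $Z_0=\lambda Z'_0$ for some $\lambda\in\QQ((q))^\times$ with $\lambda^r=\lambda_0$.
\end{prop}
\begin{proof}
By Theorem~\ref{A}, the two 3-folds have the same $\delta$, and hence the same polynomials $Q_N$. We use for $X'$ the class $P$ chosen for $X$.

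\emph{Step 1. There is $\phi\in\KK^\times$ with $f_j=\phi f'_j$ for all $j$.}
The series $A_0$ and $\lambda_0A_0'$ have the same tail. By Proposition~\ref{top},
\[
f_jA_1=\lambda_0f'_jA'_1\qquad\text{for all }j.
\]
The left side is non-zero for some $j$. So $P$ is also a valid choice for $X'$, and all $A'_N$ are non-zero.

Taking the parts with least $\ell$, we get $f_jG=f_j'G'$ for all $j$. Here $G$ and $G'$ are non-zero Laurent polynomials in $t$ over $\KK$, with the same rank and first Chern class. So $\phi=G'/G$ is a rational function of the monomials $t^\beta=t^{(0,0,\beta)}$. By Lemma~\ref{theta} we also have $f_j\,e^LG=f'_j\,e^LG'$ for all $j$ and all $L\in k_0N^1$. Hence $\phi$ is invariant under the substitutions $t^\beta\mapsto q^{L\beta}t^\beta$. No non-trivial character is trivial on all of these, so they form a Zariski dense subgroup of the torus over $\KK$. Thus $\phi\in\KK^\times$.

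Applying Proposition~\ref{top} repeatedly, we obtain
\begin{align}\label{AN}
A_N=\lambda_0\phi^{-N}A'_N\qquad(N\ge1).
\end{align}

\emph{Step 2. There are $D_1\in N^1$ and $\lambda\in\KK^\times$ with $Z_{D_1}=\lambda Z'_{D_1}$.}
If $r=1$, this is (\ref{AN}). Let $r\ge2$, and apply Lemma~\ref{separate} to $R=Q_{N_0}$ and the class $D-N_0P$ on both 3-folds. Write $Z=Z_{D_1}$ and $B=[R_0(\Theta)]_{D-N_0P-D_1}$. By Proposition~\ref{nonzero}, $B$ and $B'$ are non-zero. By (\ref{AN}) there are $c_m\in\KK^\times$ such that for each $\alpha$ and $m\gg0$,
\[
(Z^{(m)}B)_\alpha=c_m\,(Z'^{(m)}B')_\alpha .
\]
Let $Z[j]$ be the part of $Z$ with $\ell=j$. The least $j$ that occurs is $j_0=-D_1^2H/2$, for both 3-folds. Choose $\alpha$ with least $\ell$ among the exponents in $Z[j_0]B$ and $Z'[j_0]B'$. For this $\alpha$ the equation reads $(Z[j_0]B)_\alpha=c_m(Z'[j_0]B')_\alpha$. So $c_m=c$ is independent of $m\gg0$.

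For any $\alpha$, the finite sum
\[
\sum_jq^{-mj}\bigl(Z[j]B-c\,Z'[j]B'\bigr)_\alpha
\]
now vanishes for infinitely many $m$, so each of its terms vanishes. Thus $Z[j]B=cZ'[j]B'$ for all $j$, and hence
\[
Z[j]\,Z'[j_0]=Z'[j]\,Z[j_0].
\]
Both $Z[j_0]$ and $Z'[j_0]$ are non-zero $\KK$-multiples of the same monomial. So $Z=\lambda Z'$ with $\lambda\in\KK^\times$.

\emph{Step 3.}
Both $Z$ and $Z'$ are supported on $\Gamma$, so $\lambda\in\QQ((q))$. For any $L\in N^1$, the map
\[
x^v\mapsto\sigma(v)\sigma(e^Lv)x^{e^Lv}
\]
is $\QQ((q))$-linear and takes $Z_{D_1}$ to $Z_{D_1+L}$. Therefore $Z_{D'}=\lambda Z'_{D'}$ for every $D'$. It follows that $A_N=\lambda^rA'_N$ for all $N\ge N_0$. Comparing with (\ref{AN}) gives $\phi=1$ and $\lambda^r=\lambda_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Apply Proposition~\ref{compare} with $\lambda_0=1$. Then $\lambda$ is a root of unity in $\QQ((q))$, so $\lambda=\pm1$. The invariants of the class $(1,0,0,0)$ are the positive integers $\tau$ and $\tau'$, so $\lambda=1$. Hence $\DT_{1,0}^X=\DT_{1,0}^{X'}$.

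By (\ref{toda}) the coefficient of $t^0$ is $\tau M(-q)^{e(X)}$, which determines $e(X)$. The quotient of $\DT_{1,0}$ by this coefficient is the usual stable pair series, which determines the GW invariants by~\cite{Par}.

For the statement on PT invariants, note that the signs $\sigma$ replace $q$ by $(-1)^rq$ in rank $r$. So by (\ref{toda}), Proposition~\ref{compare} applies with $\lambda_0=M(q)^{r(e(X)-e(X'))}$. As above we get $\lambda=M(q)^{e(X)-e(X')}$, which means that $\PT^X_{1,0}=\PT^{X'}_{1,0}$. \qed

\subsection{Proof of Theorem~\ref{C}}
Consider a series supported on $\Gamma$ which has a tail. Since $4$ divides $k_0$, multiplying its coefficients by a character $\Gamma\to\{\pm1\}$ multiplies those of its tail by the same character. Up to such signs and a monomial factor, $\DT_{r,D}$ is $\Phi$, and each rank one series in the theorem is some $Z_L$.

Let $\mathcal{R}\subset\Lambda$ be the ring generated by $\KK$, the monomials and these rank one series. By Proposition~\ref{top} and Lemma~\ref{leibniz}, its elements have tails of degree at most $2$ in $k$. Put $Y=\DT_{r,D}$. By Lemma~\ref{iterate} and the proof of Theorem~\ref{A}, some $T_j(Y)$ has degree at least $4$ in $k$.

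Suppose that $\sum g_iY^i=0$ is a non-trivial relation of least degree, with $g_i\in\mathcal{R}$. Taking tails gives
\[
\Bigl(\sum ig_iY^{i-1}\Bigr)T_j(Y)=-\sum T_j(g_i)Y^i .
\]
The first factor on the left is non-zero by minimality. So the left side has degree at least $4$ in $k$, while the right side has degree at most $2$. This is a contradiction. \qed

\end{document}
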